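\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Real}{\mathcal{R}}
\newcommand{\Asso}{\mathsf{A}}
\newcommand{\Cyc}{\mathsf{C}}
\newcommand{\Ring}{\mathsf{R}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\spin}{\operatorname{spin}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\defn}[1]{\textsl{#1}}
\newcommand{\para}[1]{\medskip\noindent\underline{\textit{#1.}}}
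\renewcommand{\thepart}{\Roman{part}}

\title[Truncated associahedra with disconnected realization spaces]{Truncated associahedra, total positivity, \\ and disconnected realization spaces of flag polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that flag simple polytopes can have disconnected realization spaces. Our basic example is obtained from the $6$-dimensional associahedron by repeatedly truncating faces of codimension two. In its obvious realization, deleting the new facets gives back the associahedron. On another connected component of its realization space, deleting the same facets always gives the dual of a cyclic polytope. The two are separated by the total positivity of a ring of $27$ clusters along the Auslander--Reiten quiver.

We deduce that every simple polytope of dimension at least seven has such truncations with arbitrarily many components. In particular, the theorem of K.~Adiprasito, D.~Kalmanovich and E.~Nevo on the realization space of the cube fails for $2$-truncated cubes. Along the way, we prove that realizations can be transported between spheres that are stellarly equivalent relative to a flag subcomplex. Whether the realization space of the associahedron itself is connected remains open.
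\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The associahedron has many polytopal realizations, several families of which are compared in~\cite{CSZ}. Those with a given normal fan form a convex cone, the type cone of P.~McMullen~\cite{McM}. A.~Padrol, Y.~Palu, V.~Pilaud and P.-G.~Plamondon proved that this cone is simplicial for the $\boldsymbol g$-vector fans of all finite type cluster algebras~\cite{PPPP}. They then asked whether the complete realization space of a cluster complex, in which the fan also moves, can be understood in a similar way. C.~Ceballos and G.~M.~Ziegler had asked earlier whether the realization space of the associahedron is contractible, or even connected~\cite{CZ}.

Two groups of results frame these questions. On the one hand, realization spaces are contractible in dimension three by the theorem of E.~Steinitz (see~\cite{RG}), and for cubes and products of simplices by work of K.~Adiprasito, D.~Kalmanovich and E.~Nevo~\cite{AKN}. On the other hand, simplicial polytopes, and thus simple ones, can have disconnected realization spaces. Examples include a $4$-polytope with ten vertices~\cite{BEK,BGO}, high dimensional polytopes coming from oriented matroids~\cite{Mne,JMSW}, and the neighborly polytopes of K.~Adiprasito and A.~Padrol~\cite{APad}.

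The associahedron looks much closer to the first group. It is \defn{flag}: facets that meet pairwise have a common point. It is even a \defn{$2$-truncated cube}, that is, it arises from a cube by successive truncations of faces of codimension two~\cite{BV}. Moreover, the realizations of any flag polytope are described by one exchange relation for each pair of disjoint facets (Proposition~\ref{prop:flag}), much like those of the cube. We know of no earlier example of a flag polytope with a disconnected realization space. One could therefore hope to settle the questions above by a general theorem on flag polytopes, or by an induction along $2$-truncations starting from the cube.

This paper shows that no such general theorem exists. In dimension at least seven, \emph{every} simple polytope has $2$-truncations whose realization spaces have as many connected components as we wish. The proof starts from the associahedron and has two independent sides.

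\smallskip
\begin{itemize}
\item On the \textbf{geometric side}, we consider a \defn{ring} of $27$ vertices in a simplicial $5$-sphere, any six consecutive of which form a facet. The realizations in which the ring is totally positive form an open and closed set. A ring is sparse enough to fit in a flag complex. It occurs in the cyclic polytope, where it is totally positive, and in the cluster complex of type~$A_6$, where it is not.

\smallskip
\item On the \textbf{topological side}, a ring can sit in the $5$-sphere in only two ways, distinguished by a spin structure. A computation with mesh relations shows that the cyclic polytope and the cluster complex induce the same one. We deduce that a suitable subdivision of the cluster complex, which leaves the ring intact, inherits all realizations of the cyclic polytope.
\end{itemize}

\smallskip
We stress what is not proved. We do not decide whether the realization space of the associahedron itself is connected: our argument needs the truncations, and we give no bound on their number. We also leave open the flag polytopes of dimensions four and five, and the question whether flag polytopes satisfy a universality theorem.

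\section*{Structure of the paper: main results and logical dependencies}

A \defn{$2$-truncation} of a simple polytope is any polytope obtained from it by finitely many successive truncations of faces of codimension two. A $2$-truncation of a flag polytope is flag. A realization of a simple $6$-polytope assigns to each facet an affine function on~$\R^6$, that is, a vector of~$\R^7$.

\para{Main results} (Section~\ref{sec:proofs})

\begin{mainthm}\label{thm:A}
The $6$-dimensional associahedron has a $2$-truncation~$P$ whose realization space is disconnected. More precisely, for a suitable order of the $27$ facets of the associahedron, the realizations of~$P$ in which these facets define a point of the totally positive Grassmannian~$\Gr_{>0}(7,27)$ form a proper open and closed subset, which maps onto~$\Gr_{>0}(7,27)$.
\end{mainthm}

\begin{mainthm}\label{thm:B}
For any simple polytope~$Q$ of dimension~$d \ge 7$ and any~$k \ge 1$, there is a $2$-truncation of~$Q$ whose realization space has at least~$2^k$ connected components.
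\end{mainthm}

Theorem~\ref{thm:B} applies in particular to cubes, to generalized associahedra and to gentle associahedra, and it then produces flag polytopes.

\para{Realization spaces and total positivity} (Part~\ref{part:geometry})

\noindent
Section~\ref{sec:realizations} fixes our model of realization spaces. Section~\ref{sec:rings} shows that the total positivity of a ring is constant on connected components (Proposition~\ref{prop:clopen}), and describes the two rings that we compare.

\para{Subdivisions and spin structures} (Part~\ref{part:topology})

\noindent
Section~\ref{sec:transport} transports realizations along relative stellar equivalences (Theorem~\ref{thm:transport}). It does not depend on Section~\ref{sec:rings}. Section~\ref{sec:spin} constructs such an equivalence between the cluster complex and the cyclic polytope (Theorem~\ref{thm:equivalence}). Section~\ref{sec:proofs} combines these three statements.

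\part{Realization spaces and total positivity}\label{part:geometry}

\section{Realization spaces of simple polytopes}\label{sec:realizations}

\subsection{Sections of the positive orthant}

We refer to~\cite{Zie} for polytopes and to~\cite{RS} for piecewise linear (PL) topology. We encode a simple $d$-polytope by its dual simplicial $(d-1)$-sphere.

\begin{definition}
Let~$\Delta$ be a simplicial $(d-1)$-sphere with vertex set~$V$. A \defn{realization} of~$\Delta$ is a linear subspace~$U \subseteq \R^V$ of dimension~$d+1$ such that the sets~$\{x \in V \mid z_x = 0\}$, for nonzero~$z \in U \cap \R_{\ge 0}^V$, are exactly the faces of~$\Delta$, including the empty one. The \defn{realization space}~$\Real(\Delta)$ is the set of realizations, with the topology of the Grassmannian.
\end{definition}

Thus~$U \cap \R_{\ge0}^V$ is the cone over a simple polytope dual to~$\Delta$. The coordinate functions restrict to vectors~$v_x \in U^* \cong \R^{d+1}$, which span the cone over a simplicial polytope with boundary complex~$\Delta$. We mostly describe a realization by these vectors, which are defined up to~$\GL_{d+1}(\R)$.

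\begin{remark}
The classical realization space consists of the labeled simplicial polytopes with boundary~$\Delta$, up to affine maps. It is the set of~$U \in \Real(\Delta)$ containing~$(1,\dots,1)$. Rescaling the coordinates identifies its product with~$\R_{>0}^V$ and the space of pairs~$(U,z)$ with~$z \in U \cap \R_{>0}^V$. The projection~$(U,z) \mapsto U$ is open and has nonempty convex fibers. Hence both models have the same connected components.
\end{remark}

\subsection{Flag spheres and exchange relations}

A simplicial complex is \defn{flag} if every clique of its graph is a face. The next statement is an elementary form of the primitive relations of V.~Batyrev~\cite{Bat}. It describes the complete realization space of any cluster complex. It serves as context and is not used in the proofs.

\begin{proposition}\label{prop:flag}
Let~$\Delta$ be a flag $(d-1)$-sphere. A subspace~$U \subseteq \R^V$ of dimension~$d+1$ is a realization of~$\Delta$ if and only if it contains a positive vector and, for each pair~$\{x,y\} \notin \Delta$, it satisfies a relation
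\[
a z_x + b z_y = \sum_{u \ne x,y} c_u z_u \qquad \text{with all } c_u > 0.
\]
\end{proposition}

\begin{proof}
By Gordan's theorem, such a relation exists if and only if no nonzero~$z \in U \cap \R_{\ge0}^V$ satisfies~$z_x = z_y = 0$. So the conditions are necessary. If they hold, then~$U \cap \R_{\ge0}^V$ is the cone over a $d$-polytope, and each zero set is a clique, hence a face of~$\Delta$. Each vertex of this polytope then has exactly~$d$ vanishing coordinates. So the polytope is simple, and the zero sets form a $(d-1)$-sphere contained in~$\Delta$. This sphere is all of~$\Delta$.
\end{proof}

\subsection{Truncations}

Truncating a face of a simple polytope is dual to a stellar subdivision, and truncating a face of codimension two is dual to the stellar subdivision of an edge. Given a subcomplex~$L \subseteq \Delta$, an \defn{edge subdivision of~$\Delta$ away from~$L$} is the result of finitely many successive stellar subdivisions of edges not in~$L$. It still contains~$L$ as a subcomplex.

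We use two standard facts. Edge subdivisions preserve flagness (see~\cite{BV}). Any realization extends to a realization of any stellar subdivision without moving the old vectors, by placing the new vertex slightly beyond the subdivided face.

\section{Rings}\label{sec:rings}

\subsection{Totally positive rings}

\begin{definition}
The \defn{ring}~$\Ring$ is the simplicial complex on~$\Z/27\Z$ whose facets are the sets~$\{i, i+1, \dots, i+5\}$.
\end{definition}

The ring is flag. Indeed, a clique containing~$0$ is represented by integers in~$[-5,5]$. Two such integers are adjacent only if they differ by at most~$5$, because~$27-10 > 5$.

We write~$p_I$ for the maximal minor of a matrix with column set~$I$, taken in increasing order. The following lemma is known: it follows from the description of positroid cells by Grassmann necklaces~\cite{Pos}. It is a discrete relative of the fact that convex curves form a separate component of the space of nondegenerate closed curves~\cite{Lit,Sha}. We include a proof.

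\begin{lemma}\label{lem:positive}
Consider a real~$r \times N$ matrix with~$p_I \ge 0$ for all~$I$. If~$p_I > 0$ for all cyclic intervals~$I$, then~$p_I > 0$ for all~$I$.
\end{lemma}

\begin{proof}
A \defn{run} of~$I$ is a maximal cyclic interval contained in~$I$. Suppose that some minor vanishes. Among the pairs~$(I,J)$ where~$p_I = 0$ and~$J$ is a run of~$I$, choose one with~$|J|$ maximal, and then with the gap following~$J$ as short as possible.

Let~$b$ and~$e$ be the elements just before and just after~$J$, and let~$c = b+1 \in J$. As~$I$ is not a cyclic interval, there is~$a \in I \ssm J$. The elements~$a,b,c,e$ are distinct and in cyclic order. With~$H = I \ssm \{a,c\}$, the three-term Pl\"ucker relation reads
\[
p_{Hac}\, p_{Hbe} = p_{Hbc}\, p_{Hae} + p_{Hab}\, p_{Hce}.
\]
The set~$Hbc$ contains the interval~$J \cup \{b\}$, so~$p_{Hbc} > 0$. The set~$Hae$ contains the shifted interval~$J+1$, which either lies in a longer run or is a run followed by a shorter gap. So~$p_{Hae} > 0$. The right hand side is therefore positive, which contradicts~$p_{Hac} = p_I = 0$.
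\end{proof}

Let~$\Delta$ be a $(d-1)$-sphere containing the join~$\sigma * \Ring$, where~$\sigma$ is a simplex with~$d-6 \ge 0$ vertices. In a realization of~$\Delta$, project the vectors~$v_0, \dots, v_{26}$ of the ring along the span of the vectors of~$\sigma$. This gives a~$7 \times 27$ matrix, defined up to row operations. We say that the ring is \defn{totally positive} in this realization if all maximal minors of this matrix are nonzero and of the same sign.

\begin{proposition}\label{prop:clopen}
The realizations in which the ring is totally positive form an open and closed subset of~$\Real(\Delta)$.
\end{proposition}

\begin{proof}
The condition is open. In any realization, $\sigma \cup \{i,\dots,i+5\}$ spans a facet hyperplane, which does not contain~$v_{i+6}$. So the minors indexed by cyclic intervals are nonzero. In a limit of realizations with a totally positive ring, all minors are nonnegative up to a global sign. They are then all positive by Lemma~\ref{lem:positive}.
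\end{proof}

\subsection{The ring in the cyclic polytope}\label{ssec:cyclic}

Let~$\Cyc$ be the boundary complex of the $6$-dimensional cyclic polytope with~$27$ vertices. By Gale's evenness criterion, $\Cyc$ contains~$\Ring$, and every point of~$\Gr_{>0}(7,27)$ is a realization of~$\Cyc$. We will use the symmetric realization with vertices
\begin{equation}\label{eq:cyclic}
w'_i = (\zeta^i, \zeta^{2i}, \zeta^{3i}) \in \mathbb{C}^3 = \R^6, \qquad \zeta = e^{2\pi\sqrt{-1}/27}.
\end{equation}
The vectors~$(1,w'_i)$ form a totally positive ring, since a nonzero trigonometric polynomial of degree at most~$3$ has at most~$6$ zeros on the circle. The origin is the barycenter of the~$w'_i$, so they are the rays of a complete simplicial fan with underlying complex~$\Cyc$.

\begin{lemma}\label{lem:torus}
The ring~$\Ring$ is PL homeomorphic to~$S^1 \times D^4$.
\end{lemma}

\begin{proof}
The simplices~$\{i,\dots,i+5\} \subset \Z$ for~$0 \le i \le 26$ form a stacked $5$-ball. The ring is obtained by identifying the two disjoint boundary simplices~$\{0,\dots,4\}$ and~$\{27,\dots,31\}$. It is therefore a ball with one $1$-handle. It is orientable since it lies in the sphere~$\Cyc$.
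\end{proof}

\subsection{The ring in the associahedron}\label{ssec:asso}

Let~$\Asso$ be the cluster complex of type~$A_6$. Its vertices are the~$27$ diagonals of a $9$-gon with vertex set~$\Z/9\Z$, and its facets are the triangulations. For~$s \in \Z/9\Z$ and~$\ell \in \{2,3,4\}$, let~$x_{s,\ell}$ be the unique diagonal~$\{a,a+\ell\}$ with~$2a+\ell = s$. Set~$Z_s = \{x_{s,2}, x_{s,3}, x_{s,4}\}$. We identify the diagonals with~$\Z/27\Z$ by listing them as
\[
x_{0,2},\ x_{0,3},\ x_{0,4},\quad x_{1,2},\ x_{1,3},\ x_{1,4},\quad \dots,\quad x_{8,2},\ x_{8,3},\ x_{8,4}.
\]
This order follows the bipartite belt of S.~Fomin and A.~Zelevinsky~\cite{FZ}. It goes once around the Auslander--Reiten quiver of the cluster category.

\begin{lemma}\label{lem:assoRing}
The complex~$\Asso$ contains~$\Ring$. This ring is not totally positive in any realization of~$\Asso$.
\end{lemma}

\begin{proof}
The three parallel diagonals of~$Z_{s+1}$ cut the $9$-gon into a triangle and three quadrilaterals. If~$x_{s,\ell} = \{a,b\}$, then one of these quadrilaterals has vertices~$a, a+1, b, b+1$, and its two diagonals are~$x_{s,\ell}$ and~$x_{s+2,\ell} = \{a+1,b+1\}$. Six consecutive diagonals in our list consist of some~$Z_{s+1}$ and of one diagonal in each of its quadrilaterals. So they form a triangulation.

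The ring contains all vertices of~$\Asso$. If it were totally positive, the realization would be a cyclic polytope. Any two vertices would then span an edge, which fails for crossing diagonals.
\end{proof}

We will use the $\boldsymbol g$-vector fan with respect to the initial triangulation~$Z_0 \cup Z_1$. It is a complete simplicial fan in~$\R^6$ with underlying complex~$\Asso$. Its rays satisfy the mesh relations~\cite[Sect.~2.2]{PPPP}:
\[
\boldsymbol g(a,b) + \boldsymbol g(a+1,b+1) =
\begin{cases}
0 & \text{if } \{a+1,b+1\} \text{ is initial,} \\
\boldsymbol g(a+1,b) + \boldsymbol g(a,b+1) & \text{otherwise,}
\end{cases}
\]
where boundary edges have $\boldsymbol g$-vector zero. Let~$w_i$ be the $\boldsymbol g$-vector of the $i$th diagonal, and let~$W_s$ be the~$6 \times 3$ matrix with columns~$w_{3s}, w_{3s+1}, w_{3s+2}$. A diagonal~$\{a,a+5\}$ has length~$4$, so the mesh relations become
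\begin{equation}\label{eq:mesh}
W_{s+2} =
\begin{cases}
-W_s + W_{s+1} T & \text{for } s = 0,\dots,6, \\
-W_s & \text{for } s = 7,8,
\end{cases}
\qquad\text{where}\qquad
T = \begin{bmatrix} 0&1&0 \\ 1&0&1 \\ 0&1&1 \end{bmatrix}.
\end{equation}
The matrix~$T$ is the adjacency operator of the path with six vertices, restricted to symmetric vectors. Its eigenvalues are~$2\cos(m\pi/7)$ for~$m = 1,3,5$.

\part{Subdivisions and spin structures}\label{part:topology}

\section{Transporting realizations}\label{sec:transport}

\subsection{Setting and statement of the theorem}

Let~$\Delta$ and~$\Delta'$ be two complexes with a common subcomplex~$L$. They are \defn{stellarly equivalent relative to~$L$} if they are connected by a finite sequence of stellar subdivisions of simplices not in~$L$ and of inverses of such subdivisions. In the intermediate complexes, we allow distinct simplices to have the same vertex set. This is harmless, since we only use these complexes one simplex at a time.

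The relative Alexander theorem states that two PL triangulations of a compact PL manifold which coincide on the boundary are related by stellar subdivisions and their inverses that leave the boundary unchanged~\cite[Thm.~3.2.B]{TV}. See also~\cite{Cas} for a version with bistellar moves. Applied to the closure of the complement of~$L$, it gives the following.

\begin{proposition}\label{prop:alexander}
Let~$\Delta$ and~$\Delta'$ be PL spheres with a common subcomplex~$L$ which is a PL submanifold of codimension zero. If the identity of~$L$ extends to a PL homeomorphism~$|\Delta| \to |\Delta'|$, then~$\Delta$ and~$\Delta'$ are stellarly equivalent relative to~$L$.
\end{proposition}

The goal of this section is the next theorem. Making a triangulation polytopal by subdividing it is a familiar theme, see the work of C.~De~Concini and C.~Procesi~\cite{DCP} and of K.~Adiprasito and I.~Izmestiev~\cite{AI}. K.~Adiprasito and I.~Pak construct common stellar subdivisions~\cite{APak}. What matters here is that only edges are subdivided, and that~$L$ is neither subdivided nor moved.

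\begin{theorem}\label{thm:transport}
Let~$\Delta$ and~$\Delta'$ be simplicial spheres which are stellarly equivalent relative to a flag complex~$L$. There is an edge subdivision~$\tilde\Delta$ of~$\Delta$ away from~$L$ with the following property: for every realization of~$\Delta'$, there is a realization of~$\tilde\Delta$ with the same vectors at the vertices of~$L$.
\end{theorem}

\subsection{Locally regular subdivisions}

A \defn{subdivision}~$K' \to K$ is a homeomorphism~$|K'| \to |K|$ which maps each simplex affinely into a simplex. All our subdivisions restrict to the identity on~$L$. We call a subdivision \defn{locally regular} if there is a continuous function~$\varphi$ on~$|K|$, vanishing on~$L$, whose restriction to each simplex~$S$ of~$K$ is convex and has as domains of linearity the maximal simplices of~$K'$ in~$S$.

\begin{lemma}\label{lem:regular}
\begin{enumerate}[(i)]
\item The stellar subdivision of a simplex not in~$L$ is locally regular.
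\item A composition of locally regular subdivisions is locally regular.
\item If a composition of subdivisions~$K'' \to K' \to K$ is locally regular, then so is~$K'' \to K'$.
\item If~$K' \to K$ is a locally regular subdivision of simplicial spheres, then for every realization of~$K$ there is a realization of~$K'$ with the same vectors at the vertices of~$L$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(i), take the function which is affine on the new simplices, equals~$-1$ at the new vertex and vanishes at the others. For~(ii), if~$\varphi$ works for~$K' \to K$ and~$\varphi'$ works for~$K'' \to K'$, then~$\varphi + \varepsilon\varphi'$ works for the composition when~$\varepsilon > 0$ is small. For~(iii), keep the same function.

For~(iv), we may rescale the vectors and so identify~$|K|$ with the boundary of a simplicial polytope~$P \subset \R^d$ with the origin in its interior. Let~$\gamma$ be the gauge function of~$P$, and extend~$\varphi$ to~$\R^d$ by positive homogeneity. Consider a wall of the fan over~$K'$. If it lies in a wall of the fan over~$K$, then~$\gamma$ is strictly convex across it. Otherwise~$\gamma$ is linear and~$\varphi$ is strictly convex across it. So for small~$\varepsilon > 0$, the function~$\gamma + \varepsilon\varphi$ is positive away from the origin and satisfies all wall-crossing inequalities strictly. By~\cite[Lem.~2.1]{CFZ} and polarity, $\{\gamma + \varepsilon\varphi \le 1\}$ is a simplicial polytope with boundary complex~$K'$. The vertices of~$L$ have not moved since~$\varphi$ vanishes there.
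\end{proof}

\subsection{Cutting away from a subcomplex}

Let~$K$ be a simplicial complex, let~$M$ be a subcomplex, and let~$f$ be a function which is affine on each simplex of~$M$. To \defn{cut~$M$ along~$f$}, we subdivide~$K$ at each edge of~$M$ whose endpoints have values of strictly opposite signs, placing the new vertex at the zero of~$f$. Every new edge has an endpoint where~$f$ vanishes, so this terminates. Afterwards~$f$ is nonnegative or nonpositive on each simplex contained in~$|M|$, and this persists under further subdivisions.

\begin{lemma}\label{lem:cut}
Let~$L$ be an induced subcomplex of a simplicial complex~$K$. Let~$\varphi$ be a continuous function on~$|K|$ which vanishes on~$L$ and is convex and piecewise affine on each simplex. Then~$\varphi$ is affine on each simplex of some edge subdivision of~$K$ away from~$L$.
\end{lemma}

\begin{proof}
We treat the simplices~$S$ of the original complex~$K$ one after the other. Further subdivisions do not harm the simplices already treated. When we reach~$S$, the current complex restricts to a subdivision of~$S$.

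As~$L$ is induced, $\tau = S \cap |L|$ is a single face of~$S$, possibly empty. Write~$\varphi|_S = \max(f_0,\dots,f_m)$ with affine functions~$f_i$. We may assume that~$f_0 = \varphi$ on~$\tau$. Indeed, if~$f_0$ agrees with~$\varphi$ at a relative interior point of~$\tau$, then~$\varphi - f_0$ is a nonnegative affine function on~$\tau$ with an interior zero.

First cut~$S$ along~$f_i - f_0$ for each~$i$. These functions are nonpositive on~$\tau$, so no edge of~$L$ is cut. From now on, each set
\[
M_{ij} = \{x \in S \mid f_i(x) \ge f_0(x) \text{ and } f_j(x) \ge f_0(x)\}
\]
is a subcomplex. Next cut~$M_{ij}$ along~$f_i - f_j$ for each pair~$i,j$. On~$\tau \cap M_{ij}$ we have~$f_i = f_0 = f_j$, so again no edge of~$L$ is cut.

Let~$S' \subseteq S$ be a simplex of the resulting complex. On~$S'$, each~$f_i$ is everywhere at most~$f_0$ or everywhere at least~$f_0$, and those of the second kind are pairwise comparable. So one~$f_i$ dominates all the others on~$S'$, and~$\varphi$ is affine on~$S'$.
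\end{proof}

\subsection{Proof of Theorem~\ref{thm:transport}}

First subdivide all edges of~$\Delta$ which are not in~$L$ but have both endpoints in~$L$, and call the result~$\Delta_0$. Since~$L$ is flag, it is induced in~$\Delta_0$. It stays induced in every edge subdivision of~$\Delta_0$ away from~$L$.

Choose a stellar equivalence~$\Delta_0 = K_0, K_1, \dots, K_m = \Delta'$ relative to~$L$. We construct, by induction on~$j$, an edge subdivision~$\Delta_j$ of~$\Delta_0$ away from~$L$ and a locally regular subdivision~$\Delta_j \to K_j$. For~$j = 0$ we take the identity.

If~$K_j$ is a stellar subdivision of~$K_{j+1}$, set~$\Delta_{j+1} = \Delta_j$ and use Lemma~\ref{lem:regular}\,(i) and~(ii).

If~$K_{j+1}$ is a stellar subdivision of~$K_j$, let~$\varphi$ be the function given by Lemma~\ref{lem:regular}\,(i). It is convex on each simplex of~$\Delta_j$. By Lemma~\ref{lem:cut}, it is affine on each simplex of an edge subdivision~$\Delta_{j+1}$ of~$\Delta_j$ away from~$L$. Each simplex of~$\Delta_{j+1}$ then lies in a domain of linearity of~$\varphi$ inside a simplex of~$K_j$, that is, in a simplex of~$K_{j+1}$. The subdivision~$\Delta_{j+1} \to \Delta_j \to K_j$ is locally regular by Lemma~\ref{lem:regular}\,(i) and~(ii), and we have just seen that it factors through~$K_{j+1}$. So~$\Delta_{j+1} \to K_{j+1}$ is locally regular by Lemma~\ref{lem:regular}\,(iii).

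Finally, set~$\tilde\Delta = \Delta_m$ and apply Lemma~\ref{lem:regular}\,(iv). \qed

\section{The associahedron and the cyclic polytope relative to the ring}\label{sec:spin}

\subsection{Statement of the theorem}

\begin{theorem}\label{thm:equivalence}
The spheres~$\Asso$ and~$\Cyc$ are stellarly equivalent relative to~$\Ring$.
\end{theorem}

By Lemma~\ref{lem:torus} and Proposition~\ref{prop:alexander}, it suffices to extend the identity of~$\Ring$ to a PL homeomorphism~$|\Asso| \to |\Cyc|$. We show that the only obstruction is a sign, and then compute it.

\subsection{Solid tori in the $5$-sphere}

The solid torus~$S^1 \times D^4$ has two spin structures, and an embedding in~$S^5$ selects one of them. The following lemma is standard. It rests on the classification of PL homeomorphisms of~$S^1 \times S^q$ for~$q \ge 2$ up to concordance~\cite{Kat}, see also~\cite{Glu,Bro}. The concordance classes form the group~$(\Z/2\Z)^3$. It is generated by the reflections of the two factors and by the Gluck twist, which rotates~$S^q$ once while going around~$S^1$.

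\begin{lemma}\label{lem:tori}
If two PL embeddings~$e, e' \colon S^1 \times D^4 \to S^5$ induce the same spin structure, then there is a PL homeomorphism~$h$ of~$S^5$ with~$h \circ e = e'$.
\end{lemma}

\begin{proof}
Write~$S^5 = (S^1 \times D^4) \cup (D^2 \times S^3)$. We are free to compose~$e$ and~$e'$ with homeomorphisms of~$S^5$, so we may assume that both preserve the orientation. Circles unknot in~$S^5$, so we may assume that both are the identity on the core~$S^1 \times \{0\}$. By uniqueness of regular neighborhoods, we may assume that both have image~$S^1 \times D^4$.

The restriction of~$e' \circ e^{-1}$ to~$S^1 \times S^3$ now acts trivially on homology and preserves a spin structure. The Gluck twist exchanges the two spin structures. So this restriction is concordant to the identity, and it therefore extends over~$D^2 \times S^3$.
\end{proof}

\subsection{The spin of a ring in a fan}

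Let~$\mathcal K$ be the set of~$6 \times 6$ companion matrices~$C$ such that~$Ce_j = e_{j+1}$ for~$j \le 5$ and the first coordinate of~$Ce_6$ is negative. It is a convex subset of~$\GL_6^+(\R)$. Let~$G \to \GL_6^+(\R)$ be the universal cover, whose kernel is~$\{\pm1\}$. Fix a continuous lift~$C \mapsto \tilde C$ from~$\mathcal K$ to~$G$.

Consider a complete simplicial fan in~$\R^6$ whose underlying complex contains~$\Ring$, and let~$w_i$ be vectors spanning the rays of the ring. Let~$M_i$ be the matrix with columns~$w_i, \dots, w_{i+5}$. The vectors~$w_i$ and~$w_{i+6}$ lie on opposite sides of the wall spanned by~$w_{i+1}, \dots, w_{i+5}$. Hence~$M_{i+1} = M_i C_i$ with~$C_i \in \mathcal K$. As~$C_0 C_1 \cdots C_{26}$ is the identity, we can define
\[
\spin(w) = \tilde C_0 \tilde C_1 \cdots \tilde C_{26} \in \{\pm1\}.
\]

\begin{lemma}\label{lem:spin}
Consider two such fans, with ring vectors~$w$ and~$w'$. If~$\spin(w) = \spin(w')$, then their underlying spheres induce the same spin structure on~$\Ring$.
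\end{lemma}

\begin{proof}
After a linear change of coordinates, we may assume that~$M_0 = M'_0$. The cones over the interior of the ring are two open subsets of~$\R^6$, and the spin structures to be compared are those induced by the standard framing of~$\R^6$. The identity of~$\Ring$ gives a PL homeomorphism~$f$ between these open sets. It equals~$F_i = M'_i M_i^{-1}$ on the $i$th maximal cone.

Choose a core circle which crosses the walls between consecutive cones transversally and in their interiors. Near such a wall~$\{\lambda = 0\}$, we have~$f = F_i + \max(\lambda,0)\,u$ for some vector~$u$. Smoothing the function~$\max(\cdot,0)$ deforms~$f$ near the core, through local homeomorphisms, to a local diffeomorphism. Its derivative along the core runs through the polygonal loop~$F_0, F_1, \dots, F_{27} = F_0$. So the two spin structures agree if and only if this loop is null-homotopic in~$\GL_6^+(\R)$.

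The segment from~$F_i$ to~$F_{i+1}$ is
\[
t \longmapsto M'_i \, \big((1-t) C_i + t C'_i\big) \, C_i^{-1} M_i^{-1},
\]
and its middle factor stays in~$\mathcal K$. Choose a common lift~$\tilde M_0 = \tilde M'_0$, and set~$\tilde M_{i+1} = \tilde M_i \tilde C_i$ and~$\tilde M'_{i+1} = \tilde M'_i \tilde C'_i$. The segment then lifts to a path from~$\tilde M'_i \tilde M_i^{-1}$ to~$\tilde M'_{i+1} \tilde M_{i+1}^{-1}$. So the whole loop lifts to a path from~$1$ to~$\spin(w')\spin(w)^{-1} = 1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:equivalence}}

By Lemmas~\ref{lem:tori} and~\ref{lem:spin}, it remains to check that~$\spin(w) = \spin(w')$ for the $\boldsymbol g$-vectors~$w$ of Section~\ref{ssec:asso} and the vectors~$w'$ of~\eqref{eq:cyclic}.

If a matrix~$M$ has no eigenvalue in~$\R_{\le 0}$, let~$\hat M \in G$ be the exponential in~$G$ of its principal logarithm. This lift of~$M$ depends continuously on~$M$. Recall that a loop which rotates three complementary planes by~$n_1$, $n_2$ and~$n_3$ full turns represents~$(-1)^{n_1+n_2+n_3}$.

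\para{Normalization}
Let~$S \in \mathcal K$ be defined by~$Se_6 = -e_1$. Its characteristic polynomial is~$X^6+1$, so it rotates three planes by the angles~$\pi/6$, $\pi/2$ and~$5\pi/6$. We choose the lift on~$\mathcal K$ such that~$\tilde S = \hat S$. The companion matrices of the polynomials~$\prod_{j=1}^3 (X^2 - 2\cos(\theta_j) X + 1)$, with all~$\theta_j \in (0,\pi)$, form a connected subset of~$\mathcal K$ containing~$S$. So~$\tilde C = \hat C$ for all of them.

\para{The cyclic polytope}
All the matrices~$C'_i$ are equal to a single matrix~$C'$, which is conjugate to the rotation with angles~$2\pi j/27$ for~$j = 1,2,3$. Therefore
\[
\spin(w') = (\hat C')^{27} = (-1)^{1+2+3} = 1.
\]

\para{The associahedron}
For~$t \in [0,1]$, consider the block matrix
\[
B_t = \begin{bmatrix} 0 & -I \\ I & tT \end{bmatrix}.
\]
By~\eqref{eq:mesh}, the product~$C_{3s} C_{3s+1} C_{3s+2}$ equals~$B_1$ for~$s = 0,\dots,6$ and~$B_0$ for~$s = 7,8$. Replacing~$T$ by~$tT$ in~\eqref{eq:mesh} writes~$B_t$ as a product of three matrices of~$\mathcal K$. They depend continuously on~$t$, and all three equal~$S$ at~$t = 0$. Let~$\tilde B_t$ be the product of their lifts. Then~$\spin(w) = \tilde B_1^{\,7} \tilde B_0^{\,2}$.

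The element~$\tilde B_0 = \hat S^3$ has angles~$\pi/2$, $3\pi/2$ and~$5\pi/2$. In the same planes, $\hat B_0$ has angles~$\pi/2$, $-\pi/2$ and~$\pi/2$. They differ by two full turns in total, so~$\tilde B_0 = \hat B_0$.

Diagonalizing~$T$ splits all the matrices~$B_t$ simultaneously into the three blocks
\[
\begin{bmatrix} 0 & -1 \\ 1 & 2t\cos(m\pi/7) \end{bmatrix} \in \SL_2(\R), \qquad m = 1,3,5.
\]
These blocks have no real eigenvalue. So~$\hat B_t$ is defined for all~$t$, and~$\tilde B_1 = \hat B_1$ by continuity.

We can now compute~$\hat B_1^{\,7} \hat B_0^{\,2}$ block by block in the universal cover of~$\SL_2(\R)$. At~$t = 1$, the block has trace~$2\cos(m\pi/7)$ and a positive lower left entry, so it is conjugate in~$\SL_2(\R)$ to the rotation by~$+m\pi/7$. The seventh power of its lift is the central element of angle~$m\pi$. At~$t = 0$, the block is the rotation by~$+\pi/2$, and the square of its lift has angle~$\pi$. The three blocks thus make~$(m+1)/2 = 1$, $2$ and~$3$ full turns. We conclude that
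\[
\spin(w) = (-1)^{1+2+3} = 1 = \spin(w').
\]
This proves Theorem~\ref{thm:equivalence}. \qed

\section{Disconnected realization spaces}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:A}}

The ring is flag, and~$\Asso$ and~$\Cyc$ are stellarly equivalent relative to it by Theorem~\ref{thm:equivalence}. Let~$\tilde\Delta$ be the edge subdivision of~$\Asso$ away from~$\Ring$ given by Theorem~\ref{thm:transport}. It is dual to a $2$-truncation~$P$ of the associahedron.

The realizations of~$\tilde\Delta$ in which the ring is totally positive form an open and closed set by Proposition~\ref{prop:clopen}. Every point of~$\Gr_{>0}(7,27)$ is a realization of~$\Cyc$, so this set maps onto~$\Gr_{>0}(7,27)$ by Theorem~\ref{thm:transport}. Finally, any realization of~$\Asso$ extends to~$\tilde\Delta$ without moving the old vectors. By Lemma~\ref{lem:assoRing}, this extension lies outside our set. \qed

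\subsection{Proof of Theorem~\ref{thm:B}}

Let~$\Delta$ be the sphere dual to~$Q$.

\para{Step 1: creating disjoint copies of the associahedron}
Cut a facet of~$\Delta$ along~$2k$ parallel hyperplanes meeting its interior. Picking facets in alternate slabs, we obtain~$k$ pairwise disjoint facets in an edge subdivision of~$\Delta$. We now work inside each of them, which does not affect the others.

Let~$\{x_1,\dots,x_d\}$ be one of these facets, and set~$y_1 = x_1$. For~$i = 2,\dots,d$, subdivide the edge~$\{y_{i-1},x_i\}$ by a new vertex~$y_i$. The link of~$y_d$ is then the join of the~$d-1$ zero-dimensional spheres~$\{y_{i-1},x_i\}$. The simplex~$\sigma = \{y_d\} \cup \{x_i \mid 8 \le i \le d\}$ has~$d-6$ vertices, and its link is the boundary of the $6$-dimensional cross-polytope. Since the associahedron is a $2$-truncated cube~\cite{BV}, further edge subdivisions turn this link into~$\Asso$.

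We have thus built an edge subdivision~$\Delta_1$ of~$\Delta$ containing pairwise disjoint $(d-1)$-balls~$D_j = \sigma_j * \Asso_j$ for~$j \in [k]$, where each~$\Asso_j$ is a copy of~$\Asso$. Let~$\Ring_j \subset \Asso_j$ be its ring, and let~$L$ be the disjoint union of the complexes~$\sigma_j * \Ring_j$. The complex~$L$ is flag.

\para{Step 2: model polytopes}
Fix~$I \subseteq [k]$. Let~$X_j \supset \Ring_j$ be a copy of~$\Cyc$ if~$j \in I$, and let~$X_j = \Asso_j$ otherwise. With a new vertex~$u_j$, set
\[
\Sigma_j = \partial(\sigma_j \cup \{u_j\}) * X_j.
\]
Realize this sphere as the free sum of a $(d-6)$-simplex and of a polytope with boundary~$X_j$, using~\eqref{eq:cyclic} when~$j \in I$. Projecting along~$\sigma_j$ gives back the chosen realization of~$X_j$. So~$\Ring_j$ is totally positive if and only if~$j \in I$.

Choose a facet~$E_j$ of~$\partial(\sigma_j \cup \{u_j\}) * \Ring_j$ containing~$u_j$. Subdivide it stellarly. Then repeatedly subdivide one of the facets just created, choosing it with as few vertices of~$E_j$ as possible. After~$d+1$ steps in all, at least two facets have only new vertices. Use such facets to form the connected sum
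\[
\Delta'_I = \Sigma_1 \mathbin{\#} \cdots \mathbin{\#} \Sigma_k.
\]
We make these choices independently of~$I$. For~$I = \varnothing$, we orient~$\Sigma_j$ so that it induces the same orientation as~$\Delta_1$ on~$D_j$, and we choose orientation-reversing gluing maps.

A connected sum of simplicial polytopes is realized by gluing projective images of the summands, for any bijection between the glued facets~\cite[Lem.~3.2.4]{RG}. Projective maps preserve total positivity. Hence~$\Delta'_I$ contains~$L$ and has a realization in which~$\Ring_j$ is totally positive exactly for~$j \in I$.

\para{Step 3: stellar equivalences}
The spheres~$\Delta_1$ and~$\Delta'_\varnothing$ both contain the disjoint balls~$D_j$, with matching orientations. By the PL disc theorem~\cite[Ch.~3]{RS}, the identity on these balls extends to a PL homeomorphism between the two spheres. By Proposition~\ref{prop:alexander}, they are stellarly equivalent relative to~$\bigsqcup_j D_j$, hence relative to~$L$.

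For~$j \in I$, take the stellar equivalence from~$\Asso_j$ to~$X_j$ relative to~$\Ring_j$ given by Theorem~\ref{thm:equivalence}. Joining it with~$\partial(\sigma_j \cup \{u_j\})$ gives a stellar equivalence relative to~$\partial(\sigma_j \cup \{u_j\}) * \Ring_j$. The facet~$E_j$ never belongs to a star that is modified, so these moves can be carried out in the connected sum. Therefore~$\Delta'_\varnothing$ and~$\Delta'_I$ are stellarly equivalent relative to~$L$, and so are~$\Delta_1$ and~$\Delta'_I$.

\para{Step 4: conclusion}
Starting from~$\Delta_1$, apply Theorem~\ref{thm:transport} once for each~$I \subseteq [k]$, each time to the current subdivision and to~$\Delta'_I$. This is allowed, since an edge subdivision away from~$L$ does not change the stellar equivalence class relative to~$L$. A realization obtained at one stage extends to all later stages without moving the vectors of~$L$.

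We end with a single edge subdivision~$\tilde\Delta$ of~$\Delta$ which has, for each~$I \subseteq [k]$, a realization where~$\Ring_j$ is totally positive exactly for~$j \in I$. By Proposition~\ref{prop:clopen}, these~$2^k$ realizations lie in distinct connected components of~$\Real(\tilde\Delta)$. \qed

\subsection{Consequence for $2$-truncated cubes}

A \defn{normal transformation} replaces a polytope by another one with the same normal fan, that is, it moves inside a type cone. Any two realizations of the cube are related by finitely many projective and normal transformations~\cite{AKN}.

\begin{corollary}
In every dimension~$d \ge 6$, there is a $2$-truncated cube, hence a flag simple polytope, whose realization space is disconnected. It has two labeled realizations that are not related by any finite sequence of projective and normal transformations. In each dimension~$d \ge 7$, the number of components of such realization spaces is unbounded.
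\end{corollary}

\begin{proof}
For~$d = 6$, use Theorem~\ref{thm:A} and the fact that the associahedron is a $2$-truncated cube. For~$d \ge 7$, apply Theorem~\ref{thm:B} to the cube. A projective transformation acts on~$\Real(\Delta)$ by a positive rescaling of the coordinates, and type cones are convex. So neither kind of transformation can leave a connected component.
\end{proof}

\end{document}
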